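\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}} \def\C{\mathbb{C}} \def\Z{\mathbb{Z}}
\def\T{\mathbb{T}} \def\K{\mathbb{K}}
\def\bA{\mathbf{A}} \def\bB{\mathbf{B}} \def\bG{\mathbf{G}}
\def\bL{\mathbf{L}} \def\bP{\mathbf{P}} \def\bQ{\mathbf{Q}}
\def\bS{\mathbf{S}} \def\bT{\mathbf{T}} \def\bU{\mathbf{U}}
\def\bV{\mathbf{V}} \def\bW{\mathbf{W}} \def\ba{\mathbf{a}}
\def\syp{\mathsf{p}} \def\syq{\mathsf{q}} \def\dm{\mathfrak{m}}
\def\e{\varepsilon} \def\f{\varphi} \def\p{\partial} \def\n{\nabla}
\def\lmax{\lambda_{\max}} \def\lmin{\lambda_{\min}}
\def\mmax{\mu_{\max}} \def\mmin{\mu_{\min}}
\def\ess{\sigma_{\mathrm{ess}}} \def\fred{\sigma_{\mathrm{F}}}
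\DeclareMathOperator{\re}{Re} \DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ker}{Ker} \DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The spectrum of advective equations]{The spectrum of advective equations in Sobolev, Besov and H\"older spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the essential spectrum of a linear advective PDE whose basic flow stretches trajectories exponentially. From an explicit and optimal smoothness threshold on, it is a solid annulus for the evolution operator and a solid strip for the generator, and the spectral mapping theorem holds. For every flow and every order of smoothness, the spectra in the $L^p$-Sobolev, Besov and H\"older spaces are shown to coincide with those in the Hilbert space of the same order. In particular, Vishik's formula is valid in all these spaces.
\end{abstract}

\keywords{essential spectrum, ideal fluid, bicharacteristic-amplitude system, dynamical spectrum, spectral mapping theorem, Besov spaces}

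\maketitle
\tableofcontents

\section{Introduction}

Shortwave perturbations of a steady ideal flow are governed, to leading order, by ordinary differential equations. This observation of Friedlander and Vishik \cite{FV} and of Lifschitz and Hameiri \cite{LH} led Vishik \cite{V} to a formula for the essential spectral radius of the linearized Euler group. Shvydkoy \cite{S} extended the theory to advective equations
\begin{equation}\label{pde}
f_t=\bL f=-(u\cdot\n)f+\bA f
\end{equation}
on $\T^n$, $n\ge2$, where $u$ is smooth and divergence-free and $\bA$ is a pseudodifferential operator of order zero. The class contains the linearized Euler, Boussinesq and SQG equations and the kinematic dynamo. If $\ba_0$ is the principal symbol of $\bA$, the ordinary differential equations are
\begin{equation}\label{BAS}
x_t=u(x),\qquad \xi_t=-\p u(x)^\top\xi,\qquad b_t=\ba_0(x,\xi)b .
\end{equation}
Let $\Sigma_m$ be the dynamical (Sacker--Sell) spectrum of the cocycle $|\xi(t)|^mb(t)$, and let $\mmin^m,\mmax^m$ be its end-points. The index is omitted when $m=0$. Let $\lmin,\lmax$ be the extreme Lyapunov exponents of the $\xi$-equation, and put $\bG_t=e^{t\bL}$.

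The main theorem of \cite{S} assumes that $\lmax>0$ and that $|m|$ is large. It states that $\Sigma_m$ is an interval, that $|\ess(\bG_t)|=e^{t\Sigma_m}$ on $H^m$, and that $\ess(\bG_t)$ contains an inner and an outer ring. Correspondingly, $\ess(\bL)$ contains two vertical strips. The spectrum between the rings, or between the strips, is left undetermined.

Shvydkoy and Latushkin \cite{SL2} later used $C^*$-algebras to identify the moduli of the Fredholm spectrum $\fred(\bG_t)$ with the exponential of the dynamical spectrum. For the 3D Euler equation in $L^2$, Shvydkoy \cite{S2} deduced that $\ess(\bG_t)$ is a solid annulus for all but countably many $t$. These results concern the group. A solid strip for the generator was obtained for the 2D Euler equation in \cite{SL1}, and under the condition $\Sigma=\{0\}$ in \cite{S}. All of this takes place in Hilbert spaces. In $L^p$, geometric optics gives lower bounds on the growth of solutions \cite{VV}, but we know of no matching upper bound for general pseudodifferential $\bA$.

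Below, $X^m$ is any of the Sobolev spaces $H^{m,p}$, $1<p<\infty$, or the closure of $C^\infty$ in any of the Besov spaces $B^m_{p,q}$, $1\le p,q\le\infty$. Constraints such as incompressibility are allowed. Our first result fills in the spectrum.

\begin{theorem}\label{T:solid}
Suppose that $\lmax>0$ and
\begin{equation}\label{threshold}
|m|\ge m_*:=\frac{\mmax-\mmin}{\min\left\{\lmax,\ -\lmin,\ \frac{\lmax-\lmin}{n-1}\right\}} .
\end{equation}
Then on every space $X^m$, and for every $t\neq0$,
\begin{itemize}
\item[1)] $\ess(\bL)=\fred(\bL)=[\mmin^m,\mmax^m]+i\R$;
\item[2)] $\ess(\bG_t)=\fred(\bG_t)=\T\cdot\exp\{t[\mmin^m,\mmax^m]\}$;
\item[3)] $\sigma(\bG_t)=e^{t\sigma(\bL)}$.
\end{itemize}
\end{theorem}

Here $\T$ is the unit circle. The third entry of the minimum matters only for $n\ge4$. The threshold is optimal in every dimension (Example \ref{E:islands}). There is also an equation on $\T^3$ whose spectral and growth bounds agree if and only if $|m|\ge m_*$ (Example \ref{E:shift}). Section 6 of the arXiv version of \cite{S} uses the smaller constant $(\mmax-\mmin)/(\lmax-\lmin)$. That constant ensures that $\Sigma_m$ is connected, but by Example \ref{E:shift} it does not suffice for the Annular Hull Theorem stated there.

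Our second result needs no hypothesis on $u$ or $m$. Let $\f_t$ be the flow of $u$, and fix $t\ne0$. Denote by $k(x)$ the least $k\geq1$ such that $\f_{kt}$ is the identity near $x$, and by $Y_t$ the closed invariant set of points for which there is no such $k$. Let $\Sigma_m(Y_t)$ be the dynamical spectrum over $Y_t$, and let $\bB_t(x,\xi)$ be the solution operator of the $b$-equation.

\begin{theorem}\label{T:general}
For every equation \eqref{pde}, every $m\in\R$ and every $t\ne0$,
\begin{itemize}
\item[1)] the spectrum, the essential spectrum and the Fredholm spectrum of $\bL$, and those of $\bG_t$, are the same on all the spaces $X^m$;
\item[2)] $\fred(\bG_t)=\T\cdot e^{t\Sigma_m(Y_t)}\cup\{z: z^{k(x)}\in\sigma(\bB_{k(x)t}(x,\xi)),\ x\notin Y_t,\ \xi\ne0\}$;
\item[3)] $|\ess(\bG_t)|=e^{t\Sigma_m}$.
\end{itemize}
\end{theorem}

Thus Vishik's formula $r_{\mathrm{ess}}(\bG_t)=\exp(t\mmax^m)$, $t>0$, holds in $H^{m,p}$ and in H\"older spaces. The main assertion is 1). Parts 2) and 3) complement \cite{SL2} by describing the exceptional times and by passing to Browder's essential spectrum. The formula in 2) has the form familiar from weighted composition operators (cf.\ \cite{CL}). We do not claim a closed formula for $\fred(\bL)$ when \eqref{threshold} fails.

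The obstacle to 1) is that the $L^p$-norm of a pseudodifferential operator involves derivatives of its symbol, and the derivatives of $\bB_t$ may grow at a larger exponential rate than $\bB_t$. In Section \ref{S:transfer} we cut frequency space into polynomially many ellipsoids on which this extra growth disappears after an affine change of variables. Section \ref{S:fred} constructs approximate eigenfunctions and completes the proof of Theorem \ref{T:general}. Section \ref{S:large} contains the proof of Theorem \ref{T:solid} and the examples.

\section{Formulation}

\subsection{Operators and constraints}
Functions take values in $\C^d$. Let $\Psi$ be the algebra of operators
\[
\bP f(x)=\sum_{k\in\Z^n}\syp(x,k)\hat f(k)e^{ik\cdot x},\qquad \syp\in S^0_{1,0},
\]
whose symbol differs by a symbol of order $-1$, for $|\xi|\ge1$, from a $0$-homogeneous {\bf principal symbol} $\syp_0$. We regard $\syp_0$ as a function on $\K=\T^n\times\mathbb S^{n-1}$. We assume that $\bA\in\Psi$, and put $\bU_tf=f\circ\f_{-t}$.

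As in \cite{S}, one may impose constraints $\hat f(k)\in F(k)$, where $F(\xi)\subset\C^d$ is a smooth $0$-homogeneous bundle. The orthogonal projection $\Pi$ onto the constrained functions lies in $\Psi$. We require $\bG_t\Pi=\Pi\bG_t\Pi$.

\subsection{Spaces}
Let $\Delta_0$ and $\Delta_k=\psi(2^{-k}D)$, $k\ge1$, be the Littlewood--Paley operators, with $\psi\ge0$ supported in $\{1/2\le|\xi|\le2\}$. Put $\Delta_{\ge k}=\sum_{j\ge k}\Delta_j$. The norm of $B^m_{p,q}$ is the $\ell^q$-norm of the sequence $2^{mk}\|\Delta_kf\|_p$.

The operators $\bU_t$ and those in $\Psi$ are bounded on every $X^m$ \cite{Tr}. Hence $\bG$ is a $C_0$-group on $X^m$, and smooth functions form a core for $\bL$. The full space $B^m_{p,\infty}$ is the bidual of the corresponding $X^m$, and $\bG_t$ and the resolvent of $\bL$ act on it as second adjoints. So the theorems also apply there, in particular to the H\"older spaces $C^m=B^m_{\infty,\infty}$ with non-integer $m>0$.

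We write $X=X^0$, and $X'$ for the space with conjugate exponents. Up to constants, $X$ and $X'$ norm each other through the $L^2$ pairing. Interpolation gives
\begin{equation}\label{interp}
\|\bW\|_{L^2}^2\le C\|\bW\|_X\|\bW\|_{X'} .
\end{equation}

\subsection{Essential spectrum}
The set $\fred(\bT)$ consists of those $z$ for which $\bT-z$ is not Fredholm. Browder's essential spectrum $\ess(\bT)$, which is the one used in \cite{S}, is the union of $\fred(\bT)$ and the set of accumulation points of $\sigma(\bT)$. The kernel of $\bL-z$ lies in that of $\bG_t-e^{tz}$, and the ranges satisfy the opposite inclusion. Therefore
\begin{equation}\label{expincl}
e^{t\fred(\bL)}\subset\fred(\bG_t).
\end{equation}
On a component of $\C\setminus\fred(\bT)$, the nullity and the deficiency of $\bT-z$ are constant except at isolated points, where they are larger \cite[Theorem IV.5.31]{K}.

\section{The bicharacteristic-amplitude system}

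\subsection{Cocycles and Ma\~n\'e points}
The first two equations of \eqref{BAS} conserve $u\cdot\xi$ and induce a flow $\chi_t$ on $\K$, over which $\bB_t$ is a cocycle. For a compact invariant set $Z\subset\K$, let $\Sigma_m(Z)$ be the set of $\mu$ such that $e^{-\mu t}|\xi(t)|^m\bB_t$ has no exponential dichotomy over $Z$. The dichotomy projections are required to be continuous. We use two known facts.

First, $\mu\in\Sigma(Z)$ if and only if there are a {\bf Ma\~n\'e point} $\theta\in Z$ and a unit vector $b$ such that $e^{-\mu t}\bB_t(\theta)b$ or $e^{-\mu t}\bB_{-t}(\theta)^{-*}b$ is bounded on $\R$ \cite[Section 5.1]{S}. The second cocycle belongs to $\bL^*=u\cdot\n+\bA^*$, which is again an advective operator.

Second, the two end-points of a dynamical spectrum are Lyapunov exponents of ergodic invariant measures \cite{JPS}.

\subsection{Structure of the group}
For $\bP\in\Psi$, the operator $\bU_{-t}\bP\bU_t\in\Psi$ has principal symbol $\syp_0\circ\chi_t$. The operator $\bP_t=\bU_{-t}\bG_t$ solves $\p_t\bP_t=(\bU_{-t}\bA\bU_t)\bP_t$. Solve this equation in symbols to all orders. By Duhamel's formula the error is smoothing, so
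\begin{equation}\label{structure}
\bG_t=\bU_t\bP_t,\qquad \bP_t\in\Psi\ \text{ with principal symbol }\bB_t,
\end{equation}
with symbol bounds locally uniform in $t$ (cf.\ \cite[Proposition 4.2]{S}).

Since $\|\p\f_t^{\pm1}\|\le e^{C|t|}$, non-stationary phase gives, for $1\le p\le\infty$,
\begin{equation}\label{offdiag}
\|\Delta_j\bU_t\bP\Delta_k\|_{L^p}\le C_{t,\bP}\,2^{-\max(j,k)}\quad\text{if }|j-k|>C(1+|t|).
\end{equation}
Here $C$ depends only on $u$, and $C_{t,\bP}$ is uniform over bounded families.

Put $[\bW]_X=\limsup_{k\to\infty}\|\bW\Delta_{\ge k}\|_X$. For some $l=l(n)$,
\begin{equation}\label{highfreq}
[\bU_t\bP]_X\le C(1+|t|)\sup_x\|\syp_0(x,\cdot)\|_{C^l(\mathbb S^{n-1})}.
\end{equation}
Indeed, $\bU_t$ is an isometry of $L^p$, so \eqref{offdiag} yields $[\bU_t]_X\le C(1+|t|)$, as in \cite{V2}. Operators of order $-1$ have zero seminorm. Multiplication by a smooth function $c$ has seminorm at most $C\|c\|_\infty$, because $\|[\Delta_j,c]\Delta_k\|_{L^p}\le C_c2^{-\max(j,k)}$. Now expand $\syp_0$ in spherical harmonics and apply Mikhlin's theorem.

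We also need the usual shortwave asymptotics. Let $c$ be smooth, and let $S$ be a real phase, smooth near $\supp c$, with $e^{-N}\le|\n S|\le e^N$ there, $N\ge1$. As $h\to0$,
\begin{gather}
\bP(ce^{iS/h})=\syp_0(x,\n S)\,ce^{iS/h}+o(1)\quad\text{in }X,\label{wkb1}\\
(CN)^{-1}\|c\|_p\le\limsup_{h\to0}\|ce^{iS/h}\|_X\le CN\|c\|_p.\label{wkb2}
\end{gather}
The remainder in \eqref{wkb1} is $O(h)$ in $C^0$ and $O(1)$ in $C^1$ by stationary phase, hence $o(1)$ in $X$. The bounds \eqref{wkb2} hold because, apart from $CN$ of them, the dyadic pieces of $ce^{iS/h}$ have total norm $o(1)$.

\subsection{Reduction to $m=0$ without constraints}\label{ss:red}
Conjugation by $(1-\Delta)^{m/2}$ maps $X^m$ to $X$. It turns \eqref{pde} into an advective equation with cocycle $|\xi(t)|^m\bB_t$ \cite[Section 3.5]{S}.

If there are constraints, \eqref{structure} shows that $\bB_t$ preserves $F$. All spectra and exponents in the Introduction then refer to the restricted group and cocycle. Consider
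\[
\bL\Pi-(1-\Pi)(u\cdot\n+R)(1-\Pi),\qquad R>0 .
\]
This is an unconstrained advective operator, because $[\Pi,u\cdot\n]\in\Psi$. It is the direct sum of the constrained $\bL$ and a second operator, and its cocycle splits in the same way. The spectra of the second summand and of its cocycle move to $-\infty$ as $R\to\infty$. So every assertion of Sections \ref{S:transfer} and \ref{S:fred} about the location of the spectra carries over to the constrained equation. In those two sections we take $m=0$ and $\Pi=1$.

\subsection{The characteristic set}
Let $\K_0=\{(x,\xi)\in\K:u(x)\cdot\xi=0\}$, and let $\K_0(x)$ be its fiber over $x$. Give period $\infty$ to non-periodic points and period $0$ to stagnation points. The set
\[
\K_\infty=\bigcap_{N}\overline{\{(x,\xi)\in\K_0:\ x\text{ has period}>N\}}
\]
is compact and invariant.

\begin{lemma}\label{L:types}
Let $x\in\T^n$ and $J=\p u(x)$. Either $\K_0(x)\subset\K_\infty$, or $x$ is of one of the following types:
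\begin{itemize}
\item[(a)] $u(x)\ne0$, and on an invariant neighborhood of $x$ there is a smooth first integral $\tau>0$ with $\f_{\tau(y)}(y)=y$;
\item[(b)] $u(x)=0$, and $e^{\tau J}=1$ for some $\tau>0$;
\item[(c)] $u(x)=0$, $J$ has rank one, and $J^2=0$.
\end{itemize}
At points of these types all Lyapunov exponents of $\p\f_t$ vanish.
\end{lemma}

\begin{proof}
Let $u(x)\ne0$. The fiber $\K_0(y)$ is continuous in $y$ near $x$. So $\K_0(x)\subset\K_\infty$ unless the periods are bounded near $x$. In that case some iterate of the Poincar\'e map is the identity near $x$. The corresponding return time, extended along orbits, is the function in (a).

Let $u(x)=0$, and suppose that (b) and (c) fail. Since $\tr J=0$, the rank of $J$ is at least two. Given $\xi$, we can therefore find $v$ with $0\ne Jv\perp\xi$. The vectors that are fixed or periodic under $e^{tJ}$ lie in countably many proper subspaces. Choose $v'$ outside them and close to $v$. As $s\to0$, the curves $(\f_t(x+sv')-x)/s$ converge to $e^{tJ}v'$ in $C^1_{\mathrm{loc}}$. So the period of $x+sv'$ tends to infinity, while the direction of $u(x+sv')$ tends to that of $Jv'$. Letting $v'\to v$ gives $(x,\xi)\in\K_\infty$.

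The last claim is clear for (b) and (c). For (a) it follows from $\p\f_{j\tau(x)}(x)=1-j\,u\otimes\n\tau$, $j\in\Z$.
\end{proof}

\section{Passage from $L^2$ to other spaces}\label{S:transfer}

\begin{theorem}\label{T:transfer}
If $\bL-z$ or $\bG_t-z$ is Fredholm on $L^2$, then it is Fredholm on $X$. In that case it is invertible on $X$ if and only if it is invertible on $L^2$.
\end{theorem}

Both operators reduce to the form
\[
\bT=\bT_d+\int_0^\tau\eta(t)\bG_t\,dt,\qquad \bT_d=c_0+c_1\bG_\tau,
\]
where $\tau>0$, $\eta$ is smooth, and both $\bT$ and $\bT_d$ are Fredholm on $L^2$. For the group take $\eta=0$, passing to the inverse if $t<0$. For the generator absorb $z$ into $\bA$ and take, with $\omega$ large,
\[
\bT=-\bL(\omega-\bL)^{-1}(1-e^{-\omega}\bG_1)=1-e^{-\omega}\bG_1-\omega\int_0^1e^{-\omega t}\bG_t\,dt .
\]

For a small $c>0$ put $\bS=1-c\bT^*\bT$ and $\bS_d=1-c\bT_d^*\bT_d$. Their essential norms on $L^2$ are smaller than some $r<1$. The following estimate is in the spirit of Hulanicki's theorem on convolution operators \cite{Hu}.

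\begin{proposition}\label{P:powers}
For every $\e>0$ there is $C_\e$ such that every power $\bS^N$ is a sum $\bS'+\bS''$, where $\bS''$ has a smooth kernel and
\[
\|\bS'\|_X+\|\bS'\|_{L^2}\le C_\e e^{\e N}r^N .
\]
The same holds with $\bT\bT^*$ in place of $\bT^*\bT$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:transfer}]
Choose $\e$ and $N$ so that the bound is less than $1$. Then $\bS$ has essential spectral radius less than $1$ on $X$, so $\bT^*\bT$ is Fredholm of index zero there. Any $f$ in its kernel equals $\sum_j(\bS')^j\bS''f$, and this series converges in both $X$ and $L^2$. So the kernel is the same in $L^2$ and $X$, and likewise in $X'$. All this applies to $\bT\bT^*$ as well.

It follows that $\bT$ is Fredholm on $X$, and that it is invertible on $X$ if it is invertible on $L^2$. Conversely, let $\bT$ be invertible on $X$. Its $L^2$-kernel lies in $X$, so it is trivial. The $L^2$-kernel of $\bT^*$ lies in $X'$ and annihilates $\bT X=X$, so it is trivial too.
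\end{proof}

We turn to the proposition. The proof is the same for $\bT^*\bT$ and $\bT\bT^*$. By \eqref{structure},
\[
\bS_d=\sum_{i=-1}^1\bU_{i\tau}\bQ_i,\qquad \bS_c:=\bS-\bS_d=\int_{-\tau}^\tau\bU_t\bQ'_t\,dt,
\]
where the $\bQ_i$ and $\bQ'_t$ form a bounded family in $\Psi$. Given $N$, a {\bf word} is a product of at most $N$ of the operators $\bU_{i\tau}\bQ_i$ and $\bU_t\bQ'_t$. We write it as $\bU_t\bP$, where $t$ is the sum of the times and $\bP\in\Psi$. Thus $\bS^N$ is an integral of words against a measure of mass $\kappa^N$, where $\kappa=3+2\tau$. Constants below do not depend on $N$ unless this is indicated.

\subsection{Cells}
A {\bf cell} is an ellipsoid $E=\{x:|x-y|_*\le\rho\}$ of diameter less than $1$. Here $|\cdot|_*$ is a Hilbert norm on $\R^n$, and $x-y$ is taken in $[-\pi,\pi)^n$. Put
\[
w(x)=(1+|x-y|_*/\rho)^{-n-1},\qquad\text{so that}\quad \int w\le C|E| .
\]
We call $E$ {\bf admissible} if for some $\ell\in(0,1]$
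\begin{equation}\label{adm}
\Big|\bigcup_{|t|\le\ell}\f_t(E)\Big|\le4^n|E|,\qquad \sup_x\int_0^1w(\f_t(x))\,dt\le C_1\ell .
\end{equation}
The constant $C_1$ depends only on $u$ and is supplied by the next lemma.

\begin{lemma}\label{L:cells}
Fix $y_0$ and $|\cdot|_*$. Suppose that $u(y_0)\ne0$, or that the operator norm of $\p u(y_0)$ for $|\cdot|_*$ is at most $\|\p u\|_\infty$. Then $E$ is admissible whenever $y$ is close enough to $y_0$ and $\rho$ is small enough. In particular, all sufficiently small Euclidean balls are admissible.
\end{lemma}

\begin{proof}
Let $\Lambda=1+\|u\|_\infty+\|\p u\|_\infty$, $t_0=1/(8\Lambda)$ and $v=|u(y)|_*$. Under either hypothesis there is a ball $V$ about $y_0$ such that
\[
|u(x)-u(y)|_*\le\Lambda|x-y|_*+v/4\qquad\text{for }x,y\in V.
\]
Let $x(t)$, $|t|\le t_0$, be a trajectory, and put $d(t)=|x(t)-y|_*$. As long as it stays in $V$,
\begin{equation}\label{gronwall}
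d(t)\le2(d(0)+v|t|),\qquad v|t|\le3(d(0)+d(t)).
\end{equation}
The first bound is Gr\"onwall's inequality. It gives $|x(t)-x(0)-tu(y)|_*\le d(0)/4+v|t|/2$, and the second follows. With $\ell=t_0\min(1,\rho/v)$, the first bound proves the first half of \eqref{adm}.

On an arc of duration at most $t_0$ we have $|u(x(t))-u(x(0))|\le|u(x(0))|/4$. So the Euclidean length of the arc is at most twice the distance between its ends. Hence there is a smaller closed ball $V'$ about $y_0$ such that these arcs stay in $V$ whenever both ends lie in $V'$.

In a time interval of length $t_0$, let $t_1$ minimize $d$ among the times spent in $V'$. At all such times $v|t-t_1|\le6d(t)$ by \eqref{gronwall}. They therefore contribute at most $\min(t_0,12\rho/v)$ to the integral of $w$. At the other times $w=O(\rho^{n+1})\le\ell$. This proves the second half of \eqref{adm}. The claim about balls follows by compactness.
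\end{proof}

\begin{lemma}\label{L:conc}
For every $N$ there is $\delta_N>0$ with the following property. Let $E$ be admissible, let $\|g\|_2\le|E|^{-1/2}$ and $\|g\|_{H^{-n}}\le\delta_N$, and suppose that
\begin{equation}\label{tail}
|\bP g|\le(r/\kappa)^N|E|^{-1}w\quad\text{outside $E$, for every word }\bU_t\bP .
\end{equation}
Then $\|\bS^Ng\|_1\le CN^3r^N$.
\end{lemma}

\begin{proof}
We use the identity
\[
\bS^N=\bS_d^N+\sum_{j=0}^{N-1}\bS^{N-1-j}\bS_c\bS_d^j .
\]
By the choice of $r$, for $i\le N$ both $\|\bS^if\|_2$ and $\|\bS_d^if\|_2$ are at most $r^i\|f\|_2+C_N\|f\|_{H^{-n}}$. Choose $\delta_N$ so that the last term is at most $r^N$ for $f=g$ and for $f=\bS_c\bS_d^jg$, $j<N$. Put
\[
\Omega_d=\bigcup_{|i|\le N}\f_{i\tau}(E),\qquad \Omega=\bigcup_{|t|\le N\tau}\f_t(E),\qquad W=\sum_{|i|\le N}\bU_{i\tau}w .
\]
Since the flow preserves volume, \eqref{adm} gives
\[
|\Omega_d|\le CN|E|,\qquad |\Omega|\le CN|E|/\ell,\qquad \int_{-\tau}^\tau\bU_tW\,dt\le CN\ell .
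\]
By \eqref{tail}, the $L^1$-norm of $\bS_d^Ng$ outside $\Omega_d$ is at most $Cr^N$. The same holds for each of the other terms outside $\Omega$. On $\Omega_d$, the Cauchy--Schwarz inequality bounds the $L^1$-norm of $\bS_d^Ng$ by $CN^{1/2}r^N$.

Next write $\bS_c\bS_d^jg=\int_{-\tau}^\tau\bU_tf_t\,dt$ with $f_t=\bQ'_t\bS_d^jg$. We have $\|f_t\|_2\le Cr^j|E|^{-1/2}$, and $W\ge2^{-n-1}$ on $\Omega_d$. Outside $\Omega_d$, \eqref{tail} gives $|f_t|\le r^N|E|^{-1}W$. Hence $\int|f_t|^2/W\le CNr^{2j}|E|^{-1}$. The pointwise inequality
\[
|\bS_c\bS_d^jg|^2\le\int_{-\tau}^\tau\bU_tW\,dt\cdot\int_{-\tau}^\tau\bU_t(|f_t|^2/W)\,dt
\]
now yields $\|\bS_c\bS_d^jg\|_2\le CNr^j(\ell/|E|)^{1/2}$. By Cauchy--Schwarz again, the $j$-th term has $L^1(\Omega)$-norm at most $CN^{3/2}r^N$. It remains to sum over $j$.
\end{proof}

\subsection{Partition of frequencies}
Fix $y_0$, put $M_j=\p\f_{j\tau}^{-\top}(y_0)$, and define a Riemannian metric on $\R^n\setminus\{0\}$ by
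\[
|v|_\xi^2=\sum_{|j|\le N}\frac{|M_jv|^2}{|M_j\xi|^2}.
\]

\begin{lemma}\label{L:partition}
The function $\psi$ is a sum of at most $CN^{2n}$ functions $\psi_\alpha$ with the following properties. Each is supported in an ellipsoid $B_\alpha=\{|\xi-\xi_\alpha|_{\xi_\alpha}\le1/2\}$, and $|\p_v^l\psi_\alpha|\le C_l|v|_{\xi_\alpha}^l$ for all $v$ and $l$.
\end{lemma}

\begin{proof}
If $|\xi'-\xi|_\xi\le1/2$, the norms at $\xi$ and $\xi'$ agree within a factor $2$. So the metric is slowly varying, and the construction of \cite[Section 1.4]{H} applies. Namely, choose a maximal family of disjoint ellipsoids $\{|\xi-\xi_\alpha|_{\xi_\alpha}<1/10\}$ with centers in $\supp\psi$. Their triples cover $\supp\psi$. By comparison of volumes, the $B_\alpha$ have overlap bounded in terms of $n$. The associated partition of unity gives the $\psi_\alpha$.

The number of ellipsoids is at most a constant times the Riemannian volume of the shell $1/4\le|\xi|\le4$. By the Cauchy--Binet formula, the volume density is at most
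\[
\sum\frac{|\det(a_1,\dots,a_n)|}{|M_{j_1}\xi|\cdots|M_{j_n}\xi|},
\]
where the sum is over the $O(N^n)$ ways of choosing indices $j_i$ and rows $a_i$ of $M_{j_i}$. On the shell, $|M_{j_i}\xi|\ge\max(|a_i\cdot\xi|,e^{-CN})$. In the variables $s_i=a_i\cdot\xi$, each nonzero term has integral at most
\[
\Big(\int_{|s|\le e^{CN}}\frac{ds}{\max(|s|,e^{-CN})}\Big)^n\le CN^n .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{P:powers}}

{\sc Step 1.} \emph{One dyadic shell.} We show that for $k\ge k_0(N,\e)$
\begin{equation}\label{shell}
\|\bS^N\Delta_k\|_{L^1}\le\Gamma:=C_\e e^{\e N}r^N .
\end{equation}

For a word $\bU_t\bP$, the symbol $\syp_0$ is a product of at most $N$ factors $\syq\circ\chi_s$, where $|s|\le N\tau$ and $\syq$ lies in a fixed bounded subset of $C^\infty(\K)$. By homogeneity, the $l$-th $\xi$-derivative of a factor at $(y_0,\xi)$ in the direction $v$ is at most $C_l|v|_\xi^l$. Thus
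\begin{equation}\label{symbolbound}
|\p_v^l\syp_0(y_0,\xi)|\le C_lN^lC_2^N|v|_\xi^l ,
\end{equation}
where $C_2$ does not depend on $l$.

Let $h=2^{-k}$ and $g=\psi_\alpha(hD)(\delta_yb)$, where $|b|=1$. Let $|\cdot|_*$ be the norm dual to $|\cdot|_{\xi_\alpha}$. Let $E$ be the cell with center $y$ and radius $Rh$, where $R=e^{\e N}$. In the rest of this step $y$ is close to $y_0$ and $h$ is small, depending on $N$ and $\e$. Then
\[
|E|=c_nR^nh^n/|B_\alpha|,\qquad \|g\|_2\le CR^{n/2}|E|^{-1/2},\qquad \|g\|_{H^{-n}}\le\delta_N .
\]
If $u(y_0)=0$, then $\p u(y_0)^\top$ commutes with every $M_j$. So its norm for $|\cdot|_{\xi_\alpha}$ is at most $\|\p u\|_\infty$. By duality and Lemma \ref{L:cells}, $E$ is admissible whether or not $u(y_0)$ vanishes.

By Poisson summation,
\[
\bP g(x)=\sum_{j\in\Z^n}(2\pi h)^{-n}\int e^{i(x-y+2\pi j)\cdot\xi/h}\syp(x,\xi/h)\psi_\alpha(\xi)b\,d\xi .
\]
Up to $O(h^\infty)$, only $j=0$ and $x$ near $y_0$ matter. As $x\to y_0$ and $h\to0$, the symbol $\syp(x,\xi/h)$ converges to $\syp_0(y_0,\xi)$ in $C^\infty(\supp\psi)$, uniformly over words. Integrate by parts in a direction $v$ with $|v|_{\xi_\alpha}=1$ and $v\cdot(x-y)=|x-y|_*$. By \eqref{symbolbound}, for any fixed $l>n$,
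\[
|\bP g(x)|\le C_lN^lC_2^Nh^{-n}|B_\alpha|\,(1+|x-y|_*/h)^{-l}.
\]
Outside $E$ this is at most $C_lN^lC_2^NR^{n-l}|E|^{-1}w$.

Fix $l$ so that $C_2e^{\e(n-l)}<r/\kappa$. Then Lemma \ref{L:conc} applies to $g/(C_\e R^{n/2})$. Summing over $\alpha$, we get
\[
\|\bS^N\Delta_k(\delta_yb)\|_1\le C_\e N^{2n+3}e^{\e nN/2}r^N .
\]
Cover $\T^n$ by finitely many of the neighborhoods of points $y_0$ and rename $\e$. This proves \eqref{shell}.

{\sc Step 2.} \emph{Besov spaces.} Since $\bS$ is self-adjoint, \eqref{shell} also bounds $\Delta_k\bS^N$ on $L^\infty$. By interpolation, $\|\Delta_j\bS^N\Delta_k\|_{L^p}\le C\Gamma$ for $j,k\ge k_0$ and all $p$. Use this for $|j-k|\le CN$, and \eqref{offdiag} otherwise. Schur's test gives $\|\bS^N\Delta_{\ge k}\|_{B^0_{p,q}}\le CN\Gamma$ for large $k$. Also $\|\bS^N\Delta_{\ge k}\|_{L^2}\le r^N$ for large $k$. So we may take $\bS'=\bS^N\Delta_{\ge k}$.

{\sc Step 3.} \emph{Lebesgue spaces.} We sum the shells with a logarithmic loss, as in Seeger's multiplier theorem \cite{Se}. We claim that for large $k$
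\begin{equation}\label{atom}
\|\bS^N\Delta_{\ge k}a\|_1\le C_\e N\Gamma
\end{equation}
for every atom $a$ of the Hardy space. For constants, and for atoms on balls of radius bounded below, this follows from the $L^2$ bound. Otherwise $a$ has mean zero, is supported in a small ball $B$ with center $y$ and radius $\rho$, and satisfies $|a|\le|B|^{-1}$. The ball $E=2B$ is admissible.

By \eqref{symbolbound}, the symbols of words satisfy $|\xi|^{|\nu|}|\p_\xi^\nu\syp|\le e^{C_3N}$ for $|\nu|\le n+1$ and large $|\xi|$. Integrating by parts in each dyadic piece, we find that for large $j$ the kernel of $\bP\Delta_{\ge j}$ is bounded by $Ce^{C_3N}2^{-j}|x-x'|^{-n-1}$. Let $j\ge k$ be the least integer with $2^j\rho\ge e^{C_3N}(\kappa/r)^N$. If $k$ is large, then Lemma \ref{L:conc} applies to $\Delta_{\ge j}a/C$, uniformly in $a$. For the remaining shells, \eqref{shell} and the cancellation of $a$ give
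\[
\sum_{k\le i<j}\|\bS^N\Delta_ia\|_1\le C\Gamma\sum_{k\le i<j}\min(1,2^i\rho)\le CN\Gamma .
\]
This proves \eqref{atom}.

The operator $\bS^N\Delta_{\ge k}$ is continuous on distributions, so \eqref{atom} bounds it from the Hardy space to $L^1$. Interpolation with $L^2$ \cite{CW} proves the proposition for $1<p\le2$. For $p>2$ take $\bS'=\Delta_{\ge k}\bS^N$ and use duality. \qed

\section{The Fredholm spectrum}\label{S:fred}

\subsection{Singular sequences}
Let $\bT$ be $\bL-z$ or $\bG_t-z$. If $\bT$ is Fredholm on $X$, then for some $R$ and all smooth $g$
\begin{equation}\label{apriori}
\|g\|_X\le C_0\|\bT g\|_X+C\sum_{|k|\le R}|\hat g(k)| .
\end{equation}
Indeed, the range is closed, and finitely many Fourier coefficients separate the points of the kernel. The same estimate holds for $\bT^*$ on $X'$. These two estimates are the only consequences of the Fredholm property on $X$ that we use. We may therefore interchange the equation and its adjoint. In particular, we may always assume that a Ma\~n\'e point belongs to $\bB_t$ itself.

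If $\bT$ is not Fredholm on $L^2$, then $\bT$ or $\bT^*$ has a {\bf singular sequence}. For $\bT$ this means smooth functions $f_j$ with $\|f_j\|_2=1$, $f_j\to0$ weakly, and $\|\bT f_j\|_2\to0$. After extraction it has a defect measure \cite{G,T}. This is a nonzero, nonnegative matrix measure $\dm$ on $\K$ such that
\[
(\bP f_j,f_j)\to\int\tr(\syp_0\,d\dm),\qquad \bP\in\Psi .
\]
A singular sequence for $\bL-z$ is also one for $\bG_t-e^{tz}$.

\begin{lemma}\label{L:defect}
Let $\dm$ come from a singular sequence for $\bG_t-z$, where $t\neq0$ and $|z|=e^{\mu t}$. If $Z$ is compact and invariant and $\mu\notin\Sigma(Z)$, then $\dm(Z)=0$.
\end{lemma}

\begin{proof}
For $s\in t\Z$, compute the limit of $(\bP\bG_sf_j,\bG_sf_j)$ in two ways. This gives
\[
\int\tr(\syp_0\,d\dm)=e^{-2\mu s}\int\tr\big(\bB_s^*(\syp_0\circ\chi_s)\bB_s\,d\dm\big).
\]
The identity extends to bounded Borel $\syp_0$. Let $\pi$ be the stable projection over $Z$. The right side tends to zero for $\syp_0=1_Z\pi^*\pi$ as $s\to+\infty$, and for $\syp_0=1_Z(1-\pi)^*(1-\pi)$ as $s\to-\infty$. The sum of these two symbols is at least $\frac12 1_Z$.
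\end{proof}

From now on we fix $\gamma\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. We localize along orbits in the manner of Mather, as in \cite{CL,S}. The operator will be applied four times to absorb the loss in \eqref{wkb2}.

\subsection{The group}
Let $\mathcal S_t$ be the right side of 2) in Theorem \ref{T:general}.

\begin{proposition}\label{P:group}
$\fred(\bG_t;L^2)\subset\mathcal S_t\subset\fred(\bG_t;X)$.
\end{proposition}

\begin{proof}
Suppose that $0\ne z\notin\mathcal S_t$ and that $\bG_t-z$ has a singular sequence. By Lemma \ref{L:defect}, $\dm$ vanishes over $Y_t$. Let $x\notin Y_t$ and $k=k(x)$. Near $x$, the operator $\bG_{kt}-z^k$ is pseudodifferential and elliptic, and it sends $f_j$ to a null sequence. So $\dm$ vanishes near the fiber over $x$. Thus $\dm=0$, which is absurd. The adjoint is treated in the same way, and the first inclusion follows.

Now let $z\in\mathcal S_t$ and assume \eqref{apriori}. For a bump function $\beta$ and a finite sequence $c=(c_j)$ put
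\[
f_c=\sum_jc_jz^{-j}\bG_{jt}(\beta b\,e^{i\xi\cdot x/h}).
\]
Then $(\bG_t-z)f_c=zf_{c'}$, where $c'_j=c_{j-1}-c_j$. If the sets $\f_{jt}(\supp\beta)$ are disjoint, then up to $o(1)$ the function $f_c$ is of the kind considered in \eqref{wkb2}. Its Fourier coefficients tend to zero with $h$.

Suppose that $|z|=e^{\mu t}$ with $\mu\in\Sigma(Y_t)$, and take a Ma\~n\'e point $(x,\xi)$ over $Y_t$ with vector $b$. Since $x\in Y_t$, the periods under the map $\f_t$ are unbounded in every neighborhood of $x$. Given $N$, we can thus choose $\beta$ near $x$ so that, for $|j|\le N$, the sets above are disjoint and $|z^{-j}\bB_{jt}(\cdot,\xi)b|\le C$ on $\supp\beta$. Take $c_j=\gamma(j/N)$. Its fourth differences are $O(N^{-4})$. Four applications of \eqref{apriori}, followed by \eqref{wkb2}, give
\begin{equation}\label{contra}
N^{-1}\le CN\cdot N^{-3},
\end{equation}
which is false for large $N$.

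Suppose instead that $x\notin Y_t$, $k=k(x)$, and $\bB_{kt}(x,\xi)b=z^kb$ with $|b|=1$. The first iterate of $\f_t$ that fixes $x$ has finite order near $x$, so it is linear in suitable coordinates (Bochner's theorem). Hence points of exact period $k$ accumulate at $x$. Support $\beta$ near one of them, and take $c_j=1$ for $0\le j<k$. Then $f_c$ has amplitude of norm at least $\|\beta\|_p$. The amplitude of $(\bG_t-z)f_c$ is $z^{1-k}\beta\,(\bB_{kt}(\cdot,\xi)-z^k)b$, whose norm is $o(\|\beta\|_p)$ as $\supp\beta\to x$. This contradicts \eqref{apriori} and \eqref{wkb2}.
\end{proof}

\subsection{The generator}

\begin{lemma}\label{L:lines}
Let $Z=\K_\infty$, or let $Z=\K_0(x)$ with $x$ of type (c). If $\re z\in\Sigma(Z)$, then \eqref{apriori} fails for $\bL-z$ or for its adjoint. In particular, $\Sigma(Z)+i\R\subset\fred(\bL;X)$.
\end{lemma}

\begin{proof}
Take a Ma\~n\'e point in $Z$ with vector $b$. Given $N$, all points $\theta$ close enough to it satisfy $|e^{-zt}\bB_t(\theta)b|\le C$ for $|t|\le N$, with $C$ independent of $N$.

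{\sc Case 1: long orbits.} If $Z=\K_\infty$, choose such a point $\theta=(x_1,\xi_1)\in\K_0$ with $x_1$ of period greater than $2N+1$. Let $\Xi$ be a small disc through $x_1$ orthogonal to $u(x_1)$. On the flow box $\{\f_t(y):y\in\Xi,\ |t|\le N\}$ put
\begin{align*}
S(\f_t(y))&=\xi_1\cdot(y-x_1),\\
c(\f_t(y))&=\gamma(t/N)\beta(y)e^{-zt}\bB_t(y,\n S(y))b,
\end{align*}
where $\beta$ is a bump function on $\Xi$. Then $u\cdot\n S=0$, $\n S(x_1)=\xi_1$, and $\n S$ solves the $\xi$-equation.

By \eqref{wkb1}, applying $\bL-z$ to $ce^{iS/h}$ replaces $\gamma$ by $-\gamma'/N$, up to $o(1)$. The volume density in the coordinates $(y,t)$ does not depend on $t$. So after four replacements the $L^p$-norm of the amplitude is at most $CN^{-3}\|c\|_p$. Thus \eqref{apriori} and \eqref{wkb2} would again give \eqref{contra}.

{\sc Case 2: stagnation point of rank one.} Put $x$ at the origin. Choose $\theta=(0,\xi_1)$ with $\eta=-J^\top\xi_1\ne0$, so that $\xi(t)=\xi_1+t\eta$. For $c\in C_c^\infty((-N,N);\C^d)$ put $\check c(s)=\int c(t)e^{its}dt$. With $\rho=h^{2/3}$ and a bump function $\beta$ satisfying $\beta(0)=1$, define
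\[
f_c(y)=\beta(y/\rho)\int c(t)e^{i\xi(t)\cdot y/h}dt=\beta(y/\rho)e^{i\xi_1\cdot y/h}\check c(\eta\cdot y/h).
\]
Let $\omega_h=(h\rho^{n-1})^{1/p}$. Then $\|f_c\|_p/\omega_h$ tends to $\|\check c\|_p$ times a positive constant independent of $c$. As in \eqref{wkb2}, the $X$-norm and the $L^p$-norm of $f_c$ agree within a factor $CN$, up to $O(h^\infty)$. Each fixed Fourier coefficient is $O(h^\infty)$.

We claim that, in $X$,
\[
(\bL-z)f_c=f_{\tilde c}+o(\omega_h),\qquad \tilde c=-c'+(\ba_0(0,\xi(t))-z)c .
\]
On the exponential, $-Jy\cdot\n$ acts as $\p_t$. The quadratic part of $u$ gives a relative error $O(\rho^2/h)$. Since $J$ has rank one, $|Jy|\le C_\eta|\eta\cdot y|$, so differentiating the cutoff gives a relative error $O(h/\rho)$. At these frequencies $\bA$ has a kernel that decays rapidly at scale $h$. Freezing its symbol at $y=0$ and commuting it with the cutoff therefore costs $O(\rho+h/\rho)$. The total error has $L^p$-norm $O(h^{1/3}\omega_h)$, and its gradient has $L^p$-norm $O(\omega_h/h)$. This proves the claim.

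Take $c(t)=\gamma(t/N)b(t)$ with $b(t)=e^{-zt}\bB_t(\theta)b$. The functions $b,b',b''$ are bounded on $[-N,N]$ uniformly in $N$. Pairing $c$ with a fixed test function near $t=0$ gives $\|\check c\|_p\ge1/C$. Four applications of $c\mapsto\tilde c$ produce $N^{-4}\gamma^{(4)}(t/N)b(t)$, whose transform is bounded by $CN^{-3}(1+s^2)^{-1}$. Once more \eqref{apriori} would give \eqref{contra}.
\end{proof}

At the remaining points we argue by interpolation, without constructing approximate eigenfunctions.

\begin{lemma}\label{L:periodic}
Let $O\subset\T^n$ be compact, and suppose that for some $\tau>0$ the map $\chi_\tau$ is the identity over $O$. If $\bL$ has a singular sequence whose defect measure is supported over $O$, then \eqref{apriori} fails for $\bL$.
\end{lemma}

\begin{proof}
Fix $\e>0$. Choose a finite smooth partition of unity $\vartheta_i$ on $\K$ and radii $r_i\in(1,e^{\e\tau})$ such that $\bB_\tau$ has no eigenvalue of modulus $r_i$ on $\supp\vartheta_i$. Let $\pi_i$ be the Riesz projection for the eigenvalues of smaller modulus, and put $\syq=\sum\vartheta_i\pi_i$.

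Over $O$ we have $\bB_{l\tau}=\bB_\tau^l$. Cauchy's formula shows that there $\bB_t\syq$ and each of its $\xi$-derivatives are $O(e^{\e t})$ for $t\ge0$. It also shows that $\vartheta_i(1-\pi_i)\bB_{l\tau}^{-1}=O(r_i^{-l})$. On the other hand,
\[
\int\tr(\bB_{l\tau}^*\bB_{l\tau}\,d\dm)=\lim_j\|\bG_{l\tau}f_j\|_2^2=1 .
\]
Letting $l\to\infty$, we conclude that $\int\tr((1-\syq)^*(1-\syq)\,d\dm)=0$.

Assume \eqref{apriori}, put $s=4C_0$, and fix $N$. Let $\bQ\in\Psi$ have principal symbol $\zeta(x)\syq$, where $0\le\zeta\le1$ and $\zeta=1$ on $O$. Then $\bQ f_j-f_j\to0$ in $L^2$. If $\zeta$ is supported close enough to $O$, then \eqref{highfreq} gives
\[
[\bG_t\bQ]_X+[\bG_t\bQ]_{X'}\le C_\e Ne^{\e sN},\qquad 0\le t\le sN .
\]
Let $\bV=s^{-1}\int_0^s\bG_t\,dt$. Since $\bV^N\bQ f_j-f_j\to0$, we have $[\bV^N\bQ]_{L^2}\ge1$. Since $\bL\bV=(\bG_s-1)/s$, applying \eqref{apriori} $N$ times gives
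\[
[\bV^N\bQ]_X\le(C_0/s)^N[(\bG_s-1)^N\bQ]_X\le C_\e2^{-N}Ne^{\e sN}.
\]
Also $[\bV^N\bQ]_{X'}\le C_\e Ne^{\e sN}$. By \eqref{interp}, $1\le C_\e2^{-N}N^2e^{2\e sN}$. This is false if $e^{2\e s}<2$ and $N$ is large.
\end{proof}

\begin{proposition}\label{P:gen}
$\fred(\bL;L^2)\subset\fred(\bL;X)$.
\end{proposition}

\begin{proof}
Suppose not. After a shift and possibly a passage to the adjoint, \eqref{apriori} holds for $\bL$ and $\bL^*$, while $\bL$ has a singular sequence $f_j$. Its measure is supported in $\K_0$, since $\bL$ is elliptic elsewhere. By Lemmas \ref{L:defect} and \ref{L:lines}, $\dm(\K_\infty)=0$.

Suppose that $\dm$ has mass over one of the neighborhoods in Lemma \ref{L:types}(a). There $\tau u$ generates a circle action. By averaging we obtain invariant cutoffs $\zeta,\zeta_1$ with values in $[0,1]$, compactly supported in this neighborhood, such that $\zeta\dm\ne0$ and $\zeta_1=1$ near $\supp\zeta$. The operator $(\zeta_1\tau+1-\zeta_1)\bL$ is advective, has divergence-free velocity, and satisfies \eqref{apriori}. Its flow has period $1$ near $\supp\zeta$. After normalization, $\zeta f_j$ is a singular sequence for it. This contradicts Lemma \ref{L:periodic}.

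Hence $\dm$ is supported over $\{u=0\}$. For any smooth $\zeta$, the commutator $[\bL,\zeta]$ equals $-u\cdot\n\zeta$ plus a compact operator, so $\bL(\zeta f_j)\to0$. Shrinking the support of $\zeta$ and taking a diagonal sequence, we obtain a singular sequence whose measure is supported over one stagnation point $x$. Lemmas \ref{L:defect} and \ref{L:lines} exclude type (c) and the case $\K_0(x)\subset\K_\infty$. Lemma \ref{L:periodic} excludes type (b). This contradicts Lemma \ref{L:types}.
\end{proof}

\subsection{Proof of Theorem \ref{T:general}}
Theorem \ref{T:transfer} and Propositions \ref{P:group} and \ref{P:gen} show that the Fredholm spectra do not depend on $X$, and they prove 2). The second sentence of Theorem \ref{T:transfer} then shows that the spectra do not depend on $X$. Since $\ess$ is determined by $\sigma$ and $\fred$, this proves 1).

A Ma\~n\'e point for $\mu\in\Sigma$ lies over $Y_t$ or over some $x\notin Y_t$. The second case occurs exactly when a matrix $\bB_{k(x)t}(x,\xi)$ has an eigenvalue of modulus $e^{\mu k(x)t}$. So 2) gives $|\fred(\bG_t)|=e^{t\Sigma}$.

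It remains to show that the spectrum on $L^2$ is discrete in the annulus $|z|\in e^{tI}$, for each component $I$ of $\R\setminus\Sigma$. By \eqref{expincl}, $\bL-w$ is Fredholm in the strip $I+i\R$. If its generic nullity there were positive, every point of the strip would be an eigenvalue. Then
\[
\Ker(\bG_t-e^{tw})\supset\bigoplus_{j\in\Z}\Ker(\bL-w-2\pi ij/t)
\]
would be infinite-dimensional, which is impossible. So $\bL$ has at most countably many eigenvalues in the strip.

Every finite-dimensional eigenspace of $\bG_t$ is invariant under the group, and hence contains an eigenvector of $\bL$. Thus the generic nullity of $\bG_t-z$ in the annulus is zero. The same holds for the adjoint, and 3) follows. \qed

\section{Spectrum for $|m|\ge m_*$}\label{S:large}

We return to general $m$ and allow constraints. The dynamical step refines the gap estimate of \cite[Proposition 7.4]{S} by applying it on single fibers of $\K_\infty$. The set $\K_\infty$ may be disconnected, and this is the source of the third entry in \eqref{threshold}.

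\begin{proposition}\label{P:dyn}
If $\lmax>0$ and $|m|\ge m_*$, then $\Sigma_m(\K_\infty)=[\mmin^m,\mmax^m]$.
\end{proposition}

\begin{proof}
Call $x$ a stretching point if it is Oseledets regular for $\p\f_t^{-\top}$ and has a nonzero exponent. The exponents at $x$ sum to zero. A covector with nonzero two-sided exponent tends to zero in one time direction, so it is orthogonal to $u(x)$. Thus $\K_0(x)$ contains covectors realizing the largest and the smallest exponent. In particular it is a sphere of positive dimension, hence connected. By Lemma \ref{L:types}, $\K_0(x)\subset\K_\infty$.

Let $-\alpha(x)\le0\le\beta(x)$ be the extreme values of $m\lambda$, where $\lambda$ runs over the exponents at $x$. Then
\begin{equation}\label{trace}
\alpha(x)\ge\frac{\beta(x)}{n-1},\qquad \beta(x)\ge\frac{\alpha(x)}{n-1}.
\end{equation}
Suppose that $\mu\in[\mmin^m,\mmax^m]\setminus\Sigma_m(\K_\infty)$. The stable and unstable dimensions $d_s(x),d_u(x)$ of the dichotomy are constant on $\K_0(x)$. Comparing growth rates over the two extreme covectors gives
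\begin{equation}\label{implications}
\begin{aligned}
d_s(x)>0&\ \Longrightarrow\ \mu>\mmin+\beta(x),\\
d_u(x)>0&\ \Longrightarrow\ \mu<\mmax-\alpha(x).
\end{aligned}
\end{equation}

Let $\mu>\mmax$. Take a typical point $(x,\xi)$ of an ergodic measure with exponent $\mmax^m$. By Birkhoff's theorem $|\xi(t)|$ has a two-sided exponent $\lambda$, and $\mu\le\mmax^m\le\mmax+m\lambda$. So $\lambda\neq0$, $x$ is a stretching point, and $(x,\xi)\in\K_0(x)$. Since $\mmax^m\ge\mu$, we have $d_u(x)>0$. This contradicts \eqref{implications}. The case $\mu<\mmin$ is symmetric.

Let $\mmin\le\mu\le\mmax$, and write $m[\lmin,\lmax]=[-\alpha_*,\beta_*]$. There are stretching points $x_1,x_2$ with $\beta(x_1)=\beta_*$ and $\alpha(x_2)=\alpha_*$. By \eqref{threshold}, both $\alpha_*$ and $\beta_*$ are at least $\mmax-\mmin$. So \eqref{implications} forces $d_s(x_1)=d_u(x_2)=0$. Hence $d_u(x_1)>0$ and $d_s(x_2)>0$. Now \eqref{trace} and \eqref{implications} give
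\[
\mmin+\frac{\alpha_*}{n-1}<\mu<\mmax-\frac{\beta_*}{n-1}.
\]
Thus $|m|(\lmax-\lmin)<(n-1)(\mmax-\mmin)$, contrary to \eqref{threshold}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:solid}]
By Proposition \ref{P:dyn}, Lemma \ref{L:lines} and Section \ref{ss:red}, the strip lies in $\fred(\bL)$. By \eqref{expincl}, the annulus lies in $\fred(\bG_t)$. Part 3) of Theorem \ref{T:general} now gives 2).

By \eqref{expincl} again, $\bL-z$ is Fredholm in the two half-planes outside the strip. Each of them meets the resolvent set, so the spectrum in them is discrete. This gives 1).

A point of $\sigma(\bG_t)$ outside the annulus is an eigenvalue of finite multiplicity. It therefore has the form $e^{tw}$ for an eigenvalue $w$ of $\bL$. Together with 1) and the general inclusion $e^{t\sigma(\bL)}\subset\sigma(\bG_t)$, this gives 3).
\end{proof}

\subsection{Sharpness of the threshold}
Both examples are scalar. We normalize $\mmax-\mmin=1$, which amounts to rescaling time. By Theorem \ref{T:general} it is enough to work in $H^m$.

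We use the inclusion
\begin{equation}\label{transport}
|\sigma(\bU_t;H^m)|\subset\exp\{tm[\lmin,\lmax]\}.
\end{equation}
To see it, note that by Theorem \ref{T:general} a spectral point violating \eqref{transport} would give eigenfunctions of $\bU_t$ in $H^m$ and of $\bU_{-t}$ in $H^{-m}$. One of them lies in $L^2$. So the point has modulus $1$, and $1$ belongs to the right side.

\begin{example}\label{E:islands}
Let $\lambda_-<0<\lambda_+$ satisfy $\lambda_+\le(n-1)|\lambda_-|$ and $|\lambda_-|\le(n-1)\lambda_+$, as the extreme exponents of an incompressible flow must. Let $|m|$ be less than the value of \eqref{threshold} for these numbers. We construct equations, with $\lmin,\lmax$ arbitrarily close to $\lambda_-,\lambda_+$, for which 1) and 2) of Theorem \ref{T:solid} fail. So $m_*$ cannot be replaced by a continuous function of the exponents that is anywhere smaller.

For a diagonal trace-free matrix $J$, consider the divergence-free field
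\[
v_i=\frac1n\sum_j\p_j\big[\vartheta(\e\log|x|)\,\big((Jx)_ix_j-(Jx)_jx_i\big)\big].
\]
Here $0\le\vartheta\le1$, with $\vartheta=1$ on $(-\infty,-1]$ and $\vartheta=0$ on $[0,\infty)$. The field is supported in the unit ball and equals $Jx$ near $0$. Moreover $\p v=\vartheta J+O(\e)$. So its extreme $\xi$-exponents are the extreme eigenvalues of $-J$, up to $O(\e)$.

Let $u=u_++u_-$ be a sum of two translates of such fields with disjoint supports, built from
\[
-J_\pm=\lambda_\pm\operatorname{diag}\Big(1,-\frac1{n-1},\dots,-\frac1{n-1}\Big).
\]
Put $I_\pm=\lambda_\pm[-\frac1{n-1},1]$. We can choose $c_\pm\in\{0,1\}$ so that the intervals $c_\pm+mI_\pm$ both miss some $\mu\in(0,1)$. For $m\ge0$, take $(c_+,c_-)=(0,0)$, $(1,1)$ or $(1,0)$ according as the minimum in \eqref{threshold} is its first, second or third entry. For $m<0$, replace $c_\pm$ by $1-c_\pm$.

Let $\zeta_\pm$ be cutoffs with disjoint supports, equal to $1$ near $\supp u_\pm$. Let $\bA$ be multiplication by a smooth function $a$ that equals $c_\pm$ near $\supp\zeta_\pm$ and has range $[0,1]$ on the rest of the torus. Then $\Sigma=[0,1]\subset\Sigma_m$.

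Let $z$ be non-real with $|z|=e^{t\mu}$, and let $\bU_t^\pm$ be the transport group of $u_\pm$. For small $\e$, \eqref{transport} shows that the operator
\[
\sum_\pm(e^{c_\pm t}\bU_t^\pm-z)^{-1}\zeta_\pm+(e^{ta}-z)^{-1}(1-\zeta_+-\zeta_-)
\]
is well defined. The cutoffs commute with all the groups involved, so this operator is the inverse of $\bG_t-z$. Hence neither the annulus nor the strip is filled.
\end{example}

\begin{example}\label{E:shift}
This example uses the mechanism of the counterexamples of Zabczyk \cite{Z} and Renardy \cite{R}. On $\T^3$ let $u=(v(x_1,x_2),0)$, where $v$ is divergence-free, equals $e_1$ for $|x_2|\le1$, and has a hyperbolic stagnation point. Then $\lambda:=\lmax=-\lmin>0$. Put
\[
\bA=\tfrac12(1+e^{ix_3})\,\beta(x_2)\,\vartheta(D)\,\beta(x_2).
\]
Here $0\le\beta\le1$, $\beta(0)=1$ and $\supp\beta\subset(-1,1)$. The symbol $0\le\vartheta\le1$ is $0$-homogeneous, is supported in $|\xi|\le2|\xi_1|$, and satisfies $\vartheta(e_1)=1$ and $\vartheta(0)=0$. The real part of $\ba_0$ lies in $[0,1]$, and it takes each of the values $0$ and $1$ along a whole orbit on which $\xi$ is constant. Hence $\mmin=0$, $\mmax=1$, $\mmax^m\ge1$, and $m_*=1/\lambda$.

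Let $\re z>\max(|m|\lambda,\frac12)$. By \eqref{transport}, $z+u\cdot\n$ is invertible. Since the flow is a translation in the band $|x_2|\le1$,
\[
\bW:=\bA(z+u\cdot\n)^{-1}=\tfrac12(1+e^{ix_3})\,\beta\,\vartheta(D)(z+\p_1)^{-1}\beta .
\]
This operator is compact and commutes with translations in $x_1$.

Suppose that $f=\bW f\ne0$. We may assume that $f$ has a single frequency $k_1$ in $x_1$. Then $f$ is smooth and has finitely many frequencies in $x_3$. Its component $g$ of lowest frequency in $x_3$ satisfies
\[
(z+ik_1)g=\tfrac12\beta\vartheta(D)\beta g .
\]
This is impossible, because the operator on the right has $L^2$-norm at most $\frac12$. So $z-\bL=(1-\bW)(z+u\cdot\n)$ is invertible.

For $|m|<m_*$, the spectral bound $s(\bL)$ and the growth bound $\omega(\bG)$ therefore satisfy
\[
s(\bL)\le\max(|m|\lambda,\tfrac12)<1\le\omega(\bG).
\]
In view of Theorem \ref{T:solid}, the spectral mapping theorem and the identity $s(\bL)=\omega(\bG)$ each hold for this equation exactly when $|m|\ge m_*$.
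\end{example}

\begin{thebibliography}{99}

\bibitem{CL} C. Chicone and Y. Latushkin, \emph{Evolution semigroups in dynamical systems and differential equations}, Amer. Math. Soc., 1999.

\bibitem{CW} R. Coifman and G. Weiss, \emph{Extensions of Hardy spaces and their use in analysis}, Bull. Amer. Math. Soc. \textbf{83} (1977).

\bibitem{FV} S. Friedlander and M. Vishik, \emph{Instability criteria for the flow of an inviscid incompressible fluid}, Phys. Rev. Lett. \textbf{66} (1991).

\bibitem{G} P. G\'erard, \emph{Microlocal defect measures}, Comm. Partial Differential Equations \textbf{16} (1991).

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{Hu} A. Hulanicki, \emph{On the spectrum of convolution operators on groups with polynomial growth}, Invent. Math. \textbf{17} (1972).

\bibitem{JPS} R. Johnson, K. Palmer and G. Sell, \emph{Ergodic properties of linear dynamical systems}, SIAM J. Math. Anal. \textbf{18} (1987).

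\bibitem{K} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{LH} A. Lifschitz and E. Hameiri, \emph{Local stability conditions in fluid dynamics}, Phys. Fluids A \textbf{3} (1991).

\bibitem{R} M. Renardy, \emph{On the linear stability of hyperbolic PDEs and viscoelastic flows}, Z. Angew. Math. Phys. \textbf{45} (1994).

\bibitem{Se} A. Seeger, \emph{Some inequalities for singular convolution operators in $L^p$-spaces}, Trans. Amer. Math. Soc. \textbf{308} (1988).

\bibitem{S} R. Shvydkoy, \emph{The essential spectrum of advective equations}, Comm. Math. Phys. \textbf{265} (2006). Numbering follows arXiv:math-ph/0412019.

\bibitem{S2} R. Shvydkoy, \emph{Continuous spectrum of the 3D Euler equation is a solid annulus}, C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 897--900.

\bibitem{SL1} R. Shvydkoy and Y. Latushkin, \emph{The essential spectrum of the linearized 2D Euler operator is a vertical band}, Contemp. Math. \textbf{327} (2003).

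\bibitem{SL2} R. Shvydkoy and Y. Latushkin, \emph{Operator algebras and the Fredholm spectrum of advective equations of linear hydrodynamics}, J. Funct. Anal. \textbf{257} (2009).

\bibitem{T} L. Tartar, \emph{H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990).

\bibitem{Tr} H. Triebel, \emph{Theory of function spaces II}, Birkh\"auser, 1992.

\bibitem{VV} A. Vasseur and M. Vishik, \emph{Blow-up solutions to 3D Euler are hydrodynamically unstable}, Comm. Math. Phys. \textbf{378} (2020).

\bibitem{V} M. Vishik, \emph{Spectrum of small oscillations of an ideal fluid and Lyapunov exponents}, J. Math. Pures Appl. \textbf{75} (1996).

\bibitem{V2} M. Vishik, \emph{Hydrodynamics in Besov spaces}, Arch. Ration. Mech. Anal. \textbf{145} (1998).

\bibitem{Z} J. Zabczyk, \emph{A note on $C_0$-semigroups}, Bull. Acad. Polon. Sci. \textbf{23} (1975).

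\end{thebibliography}

\end{document}
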